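\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\tsp}{tsp}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\geo}{geo}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{question}{Problem}

\title{Geodesic trees and tours in metric streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let~$d$ be a metric on~$n$ points. A \emph{metric stream} lists each of its $\binom n2$ distances exactly once, in arbitrary order. One pass over the stream and $\tilde O(n)$ bits of memory suffice to find a minimum spanning tree, and hence to estimate the length of a shortest travelling salesman tour within a factor of~2. Chen, Khanna and Tan asked whether a factor $2-\epsilon$ can be achieved with the same resources.

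We show that it cannot. For every $\epsilon>0$, a randomized one-pass algorithm achieving the factor $2-\epsilon$ needs $n^{2-o(1)}$ bits, even if the metric takes only three non-zero values. The factor and the exponent are both optimal. The previous lower bound was linear in~$n$.

The comparison of trees with closed walks by which Wei\ss{}auer proved that 2-geodesic trees are fully geodesic shows that one pass and little memory suffice to decide whether the doubled spanning tree is \emph{exactly} optimal. We prove that a geodesic tree carrying \emph{almost} all of the length can nevertheless be hidden. The same lower bound follows for the Held--Karp bound, for minimal fillings and for non-adaptive distance queries.
\end{abstract}

\section{Introduction}\label{intro}

Let~$d$ be a metric on a set~$V$ of~$n$ points. A \emph{tour} is a cycle with vertex-set~$V$. We write $\tsp(d)$ for the minimum length of a tour and $\mst(d)$ for the minimum length of a spanning tree, so that $\mst(d)\le\tsp(d)\le 2\mst(d)$. In a \emph{metric stream}, the distances are presented one at a time, each exactly once. An algorithm can maintain a minimum spanning forest of the pairs it has seen, so one pass and $\tilde O(n)$ bits determine $\tsp(d)$ up to a factor of~2.

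The factor~2 has been beaten in several neighbouring settings. For shortest-path metrics of unweighted graphs, one pass and $\tilde O(n)$ bits are enough \cite{CKK,BRRS}; see~\cite{Alipour} for recent related work. For general metrics, Chen, Khanna and Tan~\cite{CKT} achieved the factor $1.96$ with $\tilde O(n)$ bits and \emph{two} passes, and Azarmehr and Behnezhad~\cite{AB} recently obtained a factor below~2 from $n^{2-\Omega(1)}$ distance queries.

Chen, Khanna and Tan also proved that a single pass requires $\Omega(\epsilon^2n^2)$ bits for the factor $2-\epsilon$ if the stream only lists the edges of a weighted graph inducing~$d$. A metric stream is much more informative, since every distance appears in it and the triangle inequality ties late entries to early ones. For metric streams they proved lower bounds of $\Omega(n)$ for constant factors and $\Omega(n^2)$ for exact computation. They left open whether one pass and $\tilde O(n)$ bits can beat the factor~2 \cite[Section~1.1 and Table~2]{CKT}. Our main result says that it is hardly possible to improve on storing the entire input.

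\begin{theorem}\label{main}
Let $\epsilon,\delta\in(0,1)$ and let~$n$ be sufficiently large. Every randomized one-pass algorithm that estimates $\tsp(d)$ within a factor of $2-\epsilon$ from a metric stream on~$n$ points uses more than $n^{2-\delta}$ bits. This holds even if all non-zero distances lie in $\{1,n,2n\}$.
\end{theorem}

To state a more general result, we ask when the doubled spanning tree is optimal. Following Wei\ss{}auer~\cite{W}, call a tree~$T$ with $V(T)\sub V$ and edge-lengths given by~$d$ \emph{2-geodesic} if its path metric agrees with~$d$ on~$V(T)$. Let $\geo(d)$ be the maximum length of such a tree. A \emph{filling} of~$d$ is a tree~$R$ with positive edge-lengths and $V\sub V(R)$ whose path metric is at least~$d$ on~$V$. The infimum $\mf(d)$ of the lengths of all fillings was introduced by Ivanov and Tuzhilin~\cite{IT}.

Wei\ss{}auer proved that a 2-geodesic tree preserves all Steiner distances in the surrounding graph \cite[Theorem~1.1]{W}. His idea is to walk around a competing tree and to follow the resulting cyclic order in the geodesic one. In our setting, this argument yields
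\begin{equation}\label{sandwich}
2\geo(d)\le\tsp(d)\le 2\mf(d).
\end{equation}
We prove that a one-pass algorithm cannot tell metrics with a long 2-geodesic tree from metrics with a filling of about half that length. Thus everything between the two ends of~(\ref{sandwich}) is hard to estimate, and Theorem~\ref{main} is a special case of the following.

\begin{theorem}\label{general}
Let~$f$ be any function of finite metrics with $2\geo\le f\le 2\mf$. Then Theorem~\ref{main} holds with~$f$ in place of~$\tsp$.
\end{theorem}

It is essential here that the geodesic tree may miss some points. If it spans, then it can be recognized.

\begin{proposition}\label{exact}
One pass over a metric stream and $O(n\log n)$ bits suffice to decide, with error probability at most~$1/n$, whether $\tsp(d)=2\mst(d)$.
\end{proposition}

Apart from~(\ref{sandwich}), we adapt three ideas from earlier work. Graphs with many large induced matchings~\cite{RS} have been used for streaming lower bounds in~\cite{GKK,AKL}, and ours are a variant of those of Alon, Moitra and Sudakov~\cite{AMS}. Graphs that look alike locally but have very different matching numbers were built by Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos~\cite{KMNT}, see also~\cite{KMW}, and we extend their method from edges to cliques. Finally, biases in independent parts of a stream multiply, as in the streaming XOR lemma of~\cite{AV}. Our contribution is the reduction that lets the last entries of a metric stream select an induced subgraph, together with a way of making this selection that does not reveal what has been selected.

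Section~\ref{prelim} fixes the model, and Section~\ref{toolbox} collects four lemmas. Proposition~\ref{exact} is proved in Section~\ref{recognizing}. In Section~\ref{local} we construct the two graphs on which the hard instances are modelled, and in Section~\ref{hiding} we prove Theorem~\ref{general}. Section~\ref{beyond} contains further consequences and two open problems.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple unless we explicitly double edges. We write $[k]:=\{1,\dots,k\}$. If~$T$ is a tree with edge-lengths, then $\ell(T)$ is its total length and~$d_T$ is its path metric. Logarithms and the Shannon entropy~$\Ent$ are taken to base~2.

The entries of a metric stream are triples $(u,v,d(u,v))$, one for each unordered pair of distinct points. The distances in a stream are positive integers bounded by a fixed polynomial in~$n$. A one-pass algorithm \emph{uses~$s$ bits} if its memory is in one of at most~$2^s$ states between consecutive entries. In our lower bounds, the algorithm also has unlimited time, knows its position in the stream and has free access to a random string. It \emph{estimates~$f$ within a factor of~$\alpha$} if, for every admissible stream, its output lies between $f(d)$ and $\alpha f(d)$ with probability at least~$2/3$.

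The \emph{distance} between two probability distributions is their total variation distance. Recall that if a fair coin chooses one of two distributions at distance~$\rho$, then no rule can guess the coin from a sample with probability greater than $(1+\rho)/2$.

\section{The toolbox}\label{toolbox}

We begin with the comparison of trees and walks. The proof is that of \cite[Lemmas~3.2 and~3.3]{W}, and its second half is the classical doubling argument.

\begin{lemma}\label{walks}
Every metric~$d$ on at least three points satisfies~(\ref{sandwich}).
\end{lemma}

\begin{proof}
Let~$T$ be a 2-geodesic tree with at least one edge. Given a tour, skip all points outside~$T$ and join consecutive remaining points by their path in~$T$. This gives a closed walk in~$T$ which is no longer than the tour. The walk visits both components of $T-e$ for every edge~$e$, so it traverses~$e$ at least twice. Hence $2\ell(T)\le\tsp(d)$.

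Let~$R$ be a filling. Take a closed walk traversing every edge of~$R$ exactly twice and list the points of~$V$ in order of first appearance. Since $d\le d_R$ on~$V$, the resulting tour has length at most $2\ell(R)$.
\end{proof}

Next we describe the metrics that we will use. Let~$\Gamma$ be a graph on~$m$ vertices, let $B\sub V(\Gamma)$, and let $k,n$ be positive integers with $mk<n$. The set~$V$ consists of the \emph{fibres} $\{u\}\times[k]$ for $u\in V(\Gamma)$ and one further fibre~$O$ of size $n-mk$. Define $d=d_{\Gamma,B}$ on pairs of distinct points as follows.
\begin{enumerate}[label=(D\,\arabic*), leftmargin=1.4cm]
\item Points in the fibres of distinct $u,v\in V(\Gamma)$ have distance~1 if $uv\in E(\Gamma)$ and distance~2 otherwise. Points in~$O$ have distance~1 from all points outside~$O$. \label{between}
\item Two points in the fibre of some $u\in B$ have distance~2. Two points in any other common fibre have distance~$1/n$. \label{within}
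\end{enumerate}
This is a metric. A triangle meeting three fibres has all its sides in $\{1,2\}$, a triangle meeting two fibres has two equal sides of length at least~1 and a third of length at most~2, and a triangle within one fibre is equilateral.

Note that~\ref{between} depends only on~$\Gamma$ and~\ref{within} only on~$B$. A stream can therefore present all of~$\Gamma$ before it says anything about~$B$. When~$k$ is large, it is the induced subgraph $\Gamma[B]$ that matters.

\begin{lemma}\label{gap}
Let $d=d_{\Gamma,B}$ and $N:=k|B|$. Let $I\sub B$ with $|I|\ge(1-\gamma)|B|$.
\begin{enumerate}[label=(\alph*)]
\item If~$I$ is independent in~$\Gamma$, then $\geo(d)\ge(1-\gamma)N$.
\item If~$I$ can be partitioned into cliques of~$\Gamma$ of order~$q$, then
\[
2\mf(d)\le(1+1/q+2\gamma)N+2m+2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in O$. In case~(a), the star with centre~$o$ and leaves $I\times[k]$ is 2-geodesic.

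For~(b) we build a filling~$R$. For every clique~$Q$ of the partition and every $a\in[k]$, join a new vertex to~$o$ and to the~$q$ points of $Q\times\{a\}$ by edges of length~$1/2$. Join each point of $(B\setminus I)\times[k]$ to~$o$ by an edge of length~1. For $u\notin B$, join $(u,1)$ to~$o$ by an edge of length~1 and to the rest of its fibre by edges of length~$1/n$. Finally, join~$o$ to the rest of~$O$ by edges of length~$1/n$.

Every point outside~$O$ has $R$-distance at least~1 from~$o$. So $d_R\ge d$ only needs to be checked within~$O$ and within the components of $R-o$, where it is immediate. Moreover $\ell(R)\le(1+1/q)N/2+\gamma N+m+1$.
\end{proof}

Our graph~$\Gamma$ will be a random subgraph of a fixed graph~$G$. We need~$G$ to have many large induced subgraphs that are disjoint unions of cliques, and these cliques should be well spread. For integers $h,g,C\ge2$ put
\begin{equation}\label{parameters}
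p:=\binom h2,\qquad \Lambda:=[C]^g,\qquad L:=C^g,\qquad K:=gC^2 .
\end{equation}
For $z=(z_1,\dots,z_h)\in\Lambda^h$ and $x\in\Lambda$ let
\[
Q(z,x):=\{(i,z_i+x)\colon i\in[h]\}\sub[h]\times[2C]^g ,
\]
and let $e_{ij}(z,x)$ be the pair of elements of $Q(z,x)$ with first coordinates~$i$ and~$j$.

\begin{lemma}\label{host}
There are a graph~$G$ on $[h]\times[2C]^g$ in which each part $\{i\}\times[2C]^g$ is independent, a non-empty set $Z\sub\Lambda^h$, and sets $X_z\sub\Lambda$ with $|X_z|\ge L/K^h$ for $z\in Z$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $z\in Z$, the sets $Q(z,x)$ with $x\in X_z$ are disjoint cliques of~$G$, and no edge of~$G$ joins two of them.
\item Let $w\colon E(G)\to[0,\infty)$ have total sum~$\|w\|_1$, and let~$M$ be a matching of~$t$ pairs from~$[h]$. If~$z$ is uniform in~$Z$, then
\[
\EE\sum_{x\in X_z}\ \prod_{ij\in M}w(e_{ij}(z,x))\le K^pL\left(\frac{\|w\|_1}{L^2}\right)^t .
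\]
\end{enumerate}
\end{lemma}

\begin{proof}
On~$\Lambda$, the squared Euclidean distance and the inner product each take at most~$K$ values. So there are numbers $\lambda_{ij}=\lambda_{ji}$ for which
\[
Z:=\{z\in\Lambda^h\colon \|z_i-z_j\|^2=\lambda_{ij}\text{ for all }i\ne j\}
\]
has at least $L^h/K^p$ elements. Join $(i,u)$ and $(j,v)$ in~$G$ if $i\ne j$ and $\|u-v\|^2=\lambda_{ij}$. For $z\in Z$, let~$X_z$ be a largest subset of~$\Lambda$ on which each of the~$h$ functions $\langle z_i,\cdot\rangle$ is constant. Then $|X_z|\ge L/K^h$. For $x,x'\in X_z$ and $i\neq j$, the vectors $z_i-z_j$ and $x-x'$ are orthogonal, so
\[
\|(z_i+x)-(z_j+x')\|^2=\lambda_{ij}+\|x-x'\|^2 .
\]
This proves~(a).

For~(b), extend~$w$ by zero to non-edges and extend the sum to all $x\in\Lambda$. At the cost of a factor~$K^p$, we may then take~$z$ uniform in~$\Lambda^h$. For fixed~$x$, the pairs $e_{ij}(z,x)$ with $ij\in M$ are now independent, because~$M$ is a matching. Each of them takes any given value with probability at most~$L^{-2}$, and the bound follows.
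\end{proof}

The last lemma is a standard use of the chain rule. It says that a short message about a string of signs predicts few of them, even when a random half of the others is revealed.

\begin{lemma}\label{entropy}
Let~$E$ be a finite set and let~$A$ be uniform in a subset of $\{\pm1\}^E$ of size $2^{|E|-\sigma}$. Let~$J$ be a uniformly random subset of~$E$, independent of~$A$. For $e\in E$, let~$\beta_e$ be the conditional expectation of~$A_e$ given the set $J\setminus\{e\}$ and the values of~$A$ on this set. Then $\sum_{e\in E}\EE\beta_e^2\le4\sigma$.
\end{lemma}

\begin{proof}
Let~$\eta_e$ be the conditional entropy of~$A_e$ given the same data. Choose independent uniform times $\tau_e\in[0,1]$ and realize~$J$ as $\{e\colon\tau_e\le1/2\}$. Expand $\Ent(A)$ by the chain rule in order of increasing time, and average over the times. The term belonging to~$e$ is always at most~1. If $\tau_e>1/2$, an event independent of $J\setminus\{e\}$, then all of $J\setminus\{e\}$ precedes~$e$. As conditioning does not increase entropy,
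\[
|E|-\sigma=\Ent(A)\le\sum_{e\in E}\frac{1+\eta_e}2 .
\]
Thus $\sum_e(1-\eta_e)\le2\sigma$. By Pinsker's inequality, a sign with mean~$\beta$ has entropy at most $1-\beta^2/2$. Hence $\EE\beta_e^2\le2(1-\eta_e)$.
\end{proof}

\section{Recognizing geodesic trees}\label{recognizing}

\begin{proof}[Proof of Proposition~\ref{exact}]
Let~$T$ be a minimum spanning tree.

\textit{Claim:} $\tsp(d)=2\mst(d)$ if and only if~$T$ is 2-geodesic.

If~$T$ is 2-geodesic, then equality follows from Lemma~\ref{walks}. Otherwise there are points $u,v$ with $d(u,v)<d_T(u,v)$. Double every edge of~$T$ that is not on the path from~$u$ to~$v$, and add the edge~$uv$. The resulting multigraph is connected and Eulerian, so
\[
\tsp(d)\le2\ell(T)-d_T(u,v)+d(u,v)<2\mst(d).
\]
This proves the claim.

Let~$W$ be the polynomial bound on the distances. Fix a prime $P>\max\{n^3,nW\}$ of polynomial size, number the pairs of points as $\iota(u,v)\in[n^2]$, and choose $y\in\FF_P$ at random. During the pass, maintain a minimum spanning forest and the sum $\sum d(u,v)y^{\iota(u,v)}$ in~$\FF_P$. At the end, the forest is a minimum spanning tree~$T$, and we compare the sum with $\sum d_T(u,v)y^{\iota(u,v)}$. If $d=d_T$, then they agree. If not, then they agree only when~$y$ is a root of a non-zero polynomial of degree at most~$n^2$, which has probability at most~$1/n$.
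\end{proof}

\section{Graphs that agree locally}\label{local}

We now construct two graphs, one for each case of Lemma~\ref{gap}, which cannot be distinguished by inspecting the neighbourhoods of a few prescribed vertices. The \emph{random relabelling} of a graph~$H$ on~$[h]$ is the graph with edge-set $\{ij\colon\pi(i)\pi(j)\in E(H)\}$, where~$\pi$ is a uniformly random permutation of~$[h]$.

\begin{proposition}\label{templates}
Let $\gamma\in(0,1)$ and let $q\ge2$ and $t\ge1$ be integers. There are graphs $H_0,H_1$ on a common vertex-set~$[h]$ and a set $I\sub[h]$ with $|I|\ge(1-\gamma)h$ such that:
\begin{enumerate}[label=(\alph*)]
\item $I$ is independent in~$H_0$ and can be partitioned into cliques of order~$q$ in~$H_1$.
\item For every $S\sub[h]$ with $|S|\le2t$, the set of edges meeting~$S$ has the same distribution in the random relabellings of~$H_0$ and~$H_1$.
\end{enumerate}
\end{proposition}

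As in~\cite{KMNT}, we pad degrees and then pass to covers of large girth. Such covers would destroy the cliques, so we work with incidence graphs.

A \emph{system} is a bipartite graph whose nodes have two \emph{types}, \emph{points} and \emph{blocks}, forming the two sides, and in which every block has degree~$q$. We say that a block \emph{contains} its neighbours. Let $\col_0(x)$ be the type of the node~$x$, and let $\col_{i+1}(x)$ consist of the type of~$x$ and the multiset of the values $\col_i(y)$ over all neighbours~$y$ of~$x$. We call these values \emph{colours}. By induction, $\col_{i+1}(x)$ determines $\col_i(x)$. Whenever we say that one quantity \emph{determines} another, the rule is the same for both systems under consideration.

Let $\cS_0,\cS_1$ be systems with the same points and blocks. They \emph{agree to depth~$r$} if every node has the same value of~$\col_r$ in both. A set~$I$ of points \emph{separates} them if no block of~$\cS_0$ contains two points of~$I$, while some blocks of~$\cS_1$ partition~$I$. The \emph{density} of~$I$ is the proportion of points that lie in~$I$.

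\begin{lemma}\label{padding}
For every $r\ge1$ there are systems that agree to depth~$r$ and are separated by a set of density arbitrarily close to~1.
\end{lemma}

\begin{proof}
We use induction on~$r$. For $r=1$, let~$D$ be a large integer and take disjoint sets of points~$I$ and~$U$ with $|I|=Dq^D$ and $|U|=(q-1)q^D$. To define~$\cS_0$, split the points into~$q^D$ groups, each with~$D$ points of~$I$ and $q-1$ points of~$U$. Every point of~$I$ forms a block with the points of~$U$ in its group. To define~$\cS_1$, partition~$I$ into blocks, identify~$U$ with $q-1$ copies of the grid~$[q]^D$, and add all axis-parallel lines as blocks. Both systems have $Dq^D$ blocks, which we identify arbitrarily. In both, the points of~$I$ have degree~1 and those of~$U$ have degree~$D$. So they agree to depth~1, and~$I$ separates them and has density $D/(D+q-1)$.

Now let $\cS_0,\cS_1$ agree to depth $r\ge1$ and be separated by~$I$. In particular, every point~$v$ has the same degree $\deg v$ in both. Let~$\Delta$ be the largest of these degrees, and choose a new large integer~$D$. For $b\in\{0,1\}$, construct~$\cS_b'$ from~$D$ disjoint copies of~$\cS_b$ by performing the following step $\Delta-\deg v$ times for every point~$v$ of~$\cS_b$: add $q-1$ new points and~$D$ new blocks, each containing these new points and a different copy of~$v$. We say that these new nodes are \emph{attached to~$v$}.

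The systems $\cS_0',\cS_1'$ have the same nodes, and the union of the copies of~$I$ separates them. Its density is at least $D/(D+q\Delta)$ times that of~$I$. Write~$\col'_i$ for the colours in~$\cS_b'$. By symmetry, all copies of a node have the same colours, and so do all new nodes of one type attached to the same point.

\textit{Claim 1:} For $i\ge0$, the value of~$\col_i'$ at a new node attached to~$v$ is determined by its type and the value of~$\col_i'$ at the copies of~$v$.

A new point has~$D$ neighbours, all of them new blocks attached to~$v$. A new block is adjacent to one copy of~$v$ and to $q-1$ new points attached to~$v$. Since later colours determine earlier ones, the claim follows by induction on~$i$.

\textit{Claim 2:} For $i\ge0$, the value of~$\col_{i+1}'$ at a copy of a node~$x$ is determined by $\col_i(x)$.

For $i=0$, this holds because copies of points have degree~$\Delta$ and copies of blocks have degree~$q$. Let $i\ge1$. The colour $\col_i(x)$ lists the values of~$\col_{i-1}$ at the neighbours of~$x$. By induction, these determine~$\col_i'$ at their copies. If~$x$ is a block, then we are done. If~$x$ is a point, then its copy has $\Delta-\deg x$ further neighbours, and $\col_i(x)$ determines this number. By Claim~1 and the induction hypothesis, the value of~$\col_i'$ at these neighbours is determined by $\col_{i-1}(x)$, and hence by $\col_i(x)$.

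By Claims~1 and~2, the systems $\cS_0',\cS_1'$ agree to depth $r+1$.
\end{proof}

\begin{lemma}\label{balls}
The systems in Lemma~\ref{padding} can be chosen so that, for every node~$x$, the balls of radius~$r$ around~$x$ in~$\cS_0$ and~$\cS_1$ are isomorphic as rooted graphs with types.
\end{lemma}

\begin{proof}
Both systems have the same number~$a$ of edges. In each, number the edges and form a new system whose nodes are the pairs $(x,y)$, where~$x$ is an old node and $y\in\FF_2^a$. If $xx'$ is the $i$-th edge, join $(x,y)$ to $(x',y')$ whenever~$y$ and~$y'$ differ exactly in coordinate~$i$. The projection $(x,y)\mapsto x$ is bijective on neighbourhoods. It therefore preserves all colours, and the preimage of a separating set is a separating set of the same density.

A cycle in the new system projects to a closed walk which never immediately reverses an edge and which traverses every edge an even number of times. The edges of this walk contain a cycle, so its length is at least twice the old girth. Repeating the construction, we may assume that both systems have girth greater than $2r+1$. All balls of radius~$r$ are then trees.

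For adjacent nodes $x,y$, let $T_i(x,y)$ be the rooted tree of non-backtracking walks of length at most~$i$ that start at~$y$ and do not begin with the step to~$x$. We show by induction that $\col_i(x)$ and $\col_i(y)$ determine $T_i(x,y)$. This is clear for $i=0$. For $i\ge1$, deleting one occurrence of $\col_{i-1}(x)$ from the multiset in $\col_i(y)$ leaves the colours $\col_{i-1}(y')$ of the other neighbours~$y'$ of~$y$. Together with $\col_{i-1}(y)$, these determine the branches $T_{i-1}(y,y')$.

The ball of radius~$r$ around~$x$ consists of~$x$ and the trees $T_{r-1}(x,y)$ for its neighbours~$y$. Hence it is determined by $\col_r(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{templates}]
Apply Lemma~\ref{balls} with $r=8t+2$ and a separating set~$I$ of density at least $1-\gamma$. Identify the points with~$[h]$, and join two of them in~$H_b$ if they lie in a common block of~$\cS_b$. Then~(a) holds. Moreover, for every vertex, the rooted balls of radius~$4t$ around it in~$H_0$ and~$H_1$ are isomorphic by a map that preserves the degrees taken in~$H_0$ and~$H_1$.

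To prove~(b), let~$F$ be a graph on~$[h]$ all of whose edges meet~$S$. Call a map $\pi\colon[h]\to[h]$ \emph{valid for~$H_b$} if it is a homomorphism from~$F$ to~$H_b$ and $\deg_{H_b}\pi(i)=\deg_F i$ for all $i\in S$. A permutation is valid if and only if $E(F)$ is the set of edges meeting~$S$ in the corresponding relabelling. So we must show that the number of injective valid maps does not depend on~$b$.

By inclusion-exclusion over the pairs with equal images, it suffices to prove this for the number of valid maps that are constant on the classes of a given partition of~$[h]$. These are the homomorphisms from a quotient~$F'$ of~$F$ to~$H_b$ in which the images of certain vertices have prescribed degrees. If~$F'$ has a loop or the prescriptions conflict, then there are none. Otherwise, their number is a product over the components of~$F'$.

The edges of a component are covered by at most~$2t$ vertices, so each of its paths has at most~$4t$ edges. Fix a vertex of the component and its image~$v$. The whole component must then be mapped into the ball of radius~$4t$ around~$v$, and the number of ways to do so is the same in~$H_0$ and~$H_1$. Summing over~$v$ completes the proof.
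\end{proof}

We will use~(b) in the following form. Let $p=\binom h2$, and identify a graph on~$[h]$ with a vector $a\in\{\pm1\}^p$, where $a_{ij}=1$ means that~$ij$ is an edge. Let $\mu_b(a)$ be the probability that the random relabelling of~$H_b$ equals~$a$.

\begin{corollary}\label{bias}
Let $A\in\{\pm1\}^p$ have independent coordinates with means~$\beta_{ij}$. Then
\[
\bigl|\EE\mu_1(A)-\EE\mu_0(A)\bigr|\le2\sum_M\prod_{ij\in M}|\beta_{ij}| ,
\]
where~$M$ ranges over all matchings of~$t$ pairs from~$[h]$.
\end{corollary}

\begin{proof}
For a set~$F$ of pairs, let $\chi_F(a):=\prod_{ij\in F}a_{ij}$ and $c_b(F):=\sum_a\mu_b(a)\chi_F(a)$. Then $|c_b(F)|\le1$ and $\mu_b=2^{-p}\sum_Fc_b(F)\chi_F$, so
\[
\EE\mu_1(A)-\EE\mu_0(A)=2^{-p}\sum_F\bigl(c_1(F)-c_0(F)\bigr)\prod_{ij\in F}\beta_{ij}.
\]
If~$F$ contains no matching of size~$t$, then the vertices of a maximal matching form a set of size at most~$2t$ meeting every pair in~$F$. In this case $c_1(F)=c_0(F)$ by Proposition~\ref{templates}(b). If~$F$ contains such a matching~$M$, then its term has absolute value at most $2\prod_{ij\in M}|\beta_{ij}|$. There are~$2^p$ terms in all.
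\end{proof}

\section{Hiding geodesic trees}\label{hiding}

In this section we prove Theorem~\ref{general}, and thereby Theorem~\ref{main}. The stream first presents a random subgraph~$\Gamma$ of the graph from Lemma~\ref{host}. It then selects a set~$B$ consisting of copies of~$H_0$, or of copies of~$H_1$, which happen to occur in~$\Gamma$. We will show that the algorithm has not retained enough about~$\Gamma$ to tell which.

We first choose constants, depending only on~$\epsilon$ and~$\delta$. Let
\[
\gamma:=\epsilon/10,\qquad q:=\lceil1/\gamma\rceil,\qquad t:=\lceil12/\delta\rceil .
\]
Take $H_0,H_1$ and~$h$ from Proposition~\ref{templates}, put $p=\binom h2$, and fix an integer $g\ge\max\{2p,(8h+4)/\delta\}$. For an integer~$C$, use the notation~(\ref{parameters}) and put
\[
m:=h2^gL,\qquad k:=CK^h .
\]
Given a large~$n$, let~$C$ be maximal with $mk<n$. Then $n=\Theta(C^{g+2h+1})$. All asymptotic notation refers to $n\to\infty$ with $\epsilon,\delta$ fixed.

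Suppose that some algorithm estimates~$f$ within a factor of $2-\epsilon$ using $s:=\lfloor n^{2-\delta}\rfloor$ bits. Our choice of~$g$ gives $(g+2h+1)(2-\delta)\le g(2-\delta/2)$ and $2p\le g$, so
\begin{equation}\label{sizes}
s=O(L^{2-\delta/2})\qquad\text{and}\qquad K^p=O(L).
\end{equation}

Let $G$, $Z$ and~$X_z$ be as in Lemma~\ref{host}, so that~$G$ has~$m$ vertices. Let~$E_{ij}$ be the set of edges between the $i$-th and the $j$-th part of~$G$. For $b\in\{0,1\}$, we generate an instance as follows.
\begin{enumerate}[label=(I\,\arabic*), leftmargin=1.4cm]
\item Choose $A\in\{\pm1\}^{E(G)}$, $J\sub E(G)$ and $z\in Z$ uniformly and independently. Let~$\Gamma$ be the spanning subgraph of~$G$ whose edges are those with $A_e=1$.
\item For $x\in X_z$, let~$E_x$ be the edge-set of the clique $Q(z,x)$, and let $A^x\in\{\pm1\}^p$ be the vector with coordinates $A_{e_{ij}(z,x)}$. \emph{Select}~$x$ with probability $\mu_b(A^x)$ if $E_x\sub J$, and with probability~0 otherwise. Use independent coins for different~$x$. \label{select}
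\item Let~$Y$ be the set of selected elements, $B:=\bigcup_{x\in Y}Q(z,x)$ and $d:=d_{\Gamma,B}$.
\end{enumerate}
The stream begins with~$p$ \emph{phases}, one for each pair~$ij$. Phase~$ij$ lists the distances between the fibres of~$u$ and~$v$ for all $uv\in E_{ij}$. All other distances come after the last phase, and they depend only on~$B$. The order of the pairs of points is fixed in advance. We multiply the distances by~$n$, so that they lie in $\{1,n,2n\}$, and divide the output by~$n$.

\begin{lemma}\label{guess}
Let~$b$ be uniform in $\{0,1\}$. From the output of the algorithm and the set~$Y$, one can guess~$b$ correctly with probability at least $2/3-o(1)$.
\end{lemma}

\begin{proof}
Fix~$b$ and~$z$. The sets~$E_x$ are disjoint, so the elements of~$X_z$ are selected independently. Since the values of~$\mu_b$ sum to~1, each is selected with probability $2^{-p}\cdot2^{-p}$. As $|X_z|\ge L/K^h\to\infty$ and $h\ge2$, Chebyshev's inequality shows that $|B|=h|Y|\ge4^{-p}L/K^h$ with probability $1-o(1)$. In that case $N:=k|B|\ge4^{-p}CL$, and so $2m+2\le\gamma N$ for large~$n$. Assume that this holds and that the algorithm succeeds.

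If~$x$ is selected, then $\mu_b(A^x)>0$, so $Q(z,x)$ induces a copy of~$H_b$ in~$\Gamma$. By Lemma~\ref{host}(a), the graph $\Gamma[B]$ is the disjoint union of these copies. Apply Lemma~\ref{gap} to the union of the corresponding copies of~$I$. If $b=0$, then the output is at least $2\geo(d)\ge2(1-\gamma)N$. If $b=1$, then it is at most
\[
(2-\epsilon)\cdot2\mf(d)\le(2-\epsilon)(1+4\gamma)N<2(1-\gamma)N .
\]
So it suffices to compare the output with $2(1-\gamma)N$.
\end{proof}

By averaging, we can fix the random string of the algorithm so that the conclusion of Lemma~\ref{guess} still holds. The \emph{transcript}~$\Pi$ is the sequence of the memory states at the ends of the~$p$ phases. It is a function of~$A$, so its distribution does not depend on~$b$. The guess in Lemma~\ref{guess} is a function of $(\Pi,z,Y)$.

Call a value of~$\Pi$ \emph{typical} if it has probability at least $2^{-2ps}$. There are at most~$2^{ps}$ values, so~$\Pi$ is typical with probability at least $1-2^{-ps}$.

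\begin{lemma}\label{close}
Conditioned on any typical value of~$\Pi$, the distributions of $(z,Y)$ for $b=0$ and $b=1$ are at distance $O(1/L)$.
\end{lemma}

\begin{proof}
All probabilities in this proof are conditioned on the given value of~$\Pi$. This value occurs if and only if every phase takes its prescribed initial state to its prescribed final state. For phase~$ij$, that is a condition on the restriction of~$A$ to~$E_{ij}$ alone. Hence these restrictions are independent, and each is uniform in a set of some size $2^{|E_{ij}|-\sigma_{ij}}$. Since the value is typical, $\sum_{ij}\sigma_{ij}\le2ps$. The variables $A$, $J$ and~$z$ remain independent, and~$J$ and~$z$ remain uniform.

For $e\in E_{ij}$, let~$\beta_e$ be the conditional expectation of~$A_e$ given the set $(J\cap E_{ij})\setminus\{e\}$ and the values of~$A$ on this set. Put $w(e):=\EE|\beta_e|$. Note that~$w$ depends on neither~$z$ nor~$b$. Lemma~\ref{entropy}, applied to each~$E_{ij}$, gives $\sum_ew(e)^2\le8ps$. By the Cauchy--Schwarz inequality and~(\ref{sizes}),
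\begin{equation}\label{smallw}
\frac{\|w\|_1}{L^2}\le\frac{m\sqrt{8ps}}{L^2}=O(L^{-\delta/4}).
\end{equation}

Now fix~$z$. We pass from $b=0$ to $b=1$ by replacing~$\mu_0$ with~$\mu_1$ in~\ref{select} for one element of~$X_z$ at a time.

\textit{Claim:} The replacement at~$x$ changes the distribution of~$Y$ by a distance of at most $2\sum_M\prod_{ij\in M}w(e_{ij}(z,x))$, where~$M$ ranges over all matchings of~$t$ pairs from~$[h]$.

Abbreviate $e_{ij}:=e_{ij}(z,x)$. Let~$\cF$ consist of the set $J\setminus E_x$ and the values of~$A$ on this set. For $x'\ne x$, the set~$E_{x'}$ is disjoint from~$E_x$. So~$\cF$ tells us whether $E_{x'}\sub J$, and if so, it also tells us~$A^{x'}$. The selection of~$x'$ is therefore a function of~$\cF$ and its own coin, whichever of $\mu_0,\mu_1$ is in use at~$x'$. Given~$\cF$, the selection of~$x$ is thus independent of all other selections. If~$\mu_b$ is in use at~$x$, then its conditional probability is $2^{-p}\,\EE[\mu_b(A^x)\mid\cF]$. It follows that the distance in question is at most
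\begin{equation}\label{hybrid}
\EE\,\bigl|\EE[\mu_1(A^x)-\mu_0(A^x)\mid\cF]\bigr| .
\end{equation}
The set~$E_x$ contains exactly one edge of each~$E_{ij}$, and the restrictions of $(A,J)$ to different sets~$E_{ij}$ are independent. This has two consequences. First, given~$\cF$, the coordinates of~$A^x$ are independent with means~$\beta_{e_{ij}}$. Second, the random variables~$\beta_{e_{ij}}$ are themselves independent. By Corollary~\ref{bias}, the quantity~(\ref{hybrid}) is at most
\[
2\sum_M\EE\prod_{ij\in M}|\beta_{e_{ij}}|=2\sum_M\prod_{ij\in M}w(e_{ij}),
\]
which proves the claim.

Sum the claim over $x\in X_z$ and average over~$z$. There are at most~$p^t$ matchings~$M$. By Lemma~\ref{host}(b), (\ref{sizes}) and~(\ref{smallw}), the two distributions of $(z,Y)$ are at distance at most
\[
2p^tK^pL\left(\frac{\|w\|_1}{L^2}\right)^t=O(L^{2-\delta t/4})=O(1/L). \qedhere
\]
\end{proof}

By Lemma~\ref{close}, the distributions of $(\Pi,z,Y)$ for $b=0$ and $b=1$ are at distance at most $2^{-ps}+O(1/L)=o(1)$. No function of $(\Pi,z,Y)$ can therefore guess~$b$ with probability greater than $1/2+o(1)$. For large~$n$ this is incompatible with Lemma~\ref{guess}, and Theorem~\ref{general} is proved. \hfill\qed

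\section{Beyond tours and streams}\label{beyond}

The \emph{Held--Karp bound} of~$d$ is the minimum of $\sum_e d(e)y_e$ over all non-negative weightings~$y$ of the pairs of points in which every point has total weight~2 and every non-trivial cut has weight at least~2.

\begin{corollary}\label{others}
Theorem~\ref{main} remains true if $\tsp(d)$ is replaced by $\mf(d)$ or by the Held--Karp bound.
\end{corollary}

\begin{proof}
For~$\mf$, apply Theorem~\ref{general} with $f=2\mf$. The Held--Karp bound is at most $\tsp(d)\le2\mf(d)$. The proof of Theorem~\ref{general} uses the assumption $f\ge2\geo$ only for the star in Lemma~\ref{gap}(a), so it suffices to check that case. There, the length of every pair of points is at least the number of leaves of the star that it contains. Every leaf has total weight~2, so the Held--Karp bound is at least twice the length of the star.
\end{proof}

An algorithm that queries distances is \emph{non-adaptive} if the set of queried pairs depends only on~$n$ and its random string. The next statement shows that adaptivity is indispensable for the result of Azarmehr and Behnezhad~\cite{AB}.

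\begin{corollary}\label{nonadaptive}
For every $\epsilon\in(0,1)$, a non-adaptive algorithm that estimates $\tsp(d)$ within a factor of $2-\epsilon$ makes at least $n^{2-o(1)}$ queries in the worst case.
\end{corollary}

\begin{proof}
If all distances lie in $\{1,n,2n\}$, then a one-pass algorithm with access to the random string can record the answers using two bits per query. Apply Theorem~\ref{main}.
\end{proof}

Theorem~\ref{main} determines the exponent of the space complexity, but not its order of magnitude. In particular, we do not know whether the bound $\Omega(n^2)$ for streams of weighted edges~\cite{CKT} holds for metric streams as well.

\begin{question}
Is there an $\epsilon>0$ for which one pass over a metric stream and $o(n^2)$ bits suffice to estimate $\tsp(d)$ within a factor of $2-\epsilon$?
\end{question}

Our instances rely on the distances within fibres arriving last. A stream in random order would give early information about the set~$B$.

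\begin{question}
Can the factor~2 be beaten with one pass and $\tilde O(n)$ bits if the distances arrive in uniformly random order?
\end{question}

\end{document}
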